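\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}

\title[Cusp Volumes without Twisted Surfaces]{Cusp Volumes of Weakly Generalized Alternating Knots without Twisted Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bavier's two sided bounds on the cusp volume of a weakly generalized alternating knot. The original proof, like that of Lackenby and Purcell for alternating knots in the 3-sphere, depends on showing that certain immersed surfaces are essential. We work with ordinary spanning surfaces instead. The resulting bounds are linear in the twist number, with constants that do not depend on the genus of the projection surface.
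\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the complement of a knot $K$ in a closed 3-manifold $Y$ is hyperbolic, it has a unique maximal cusp. The volume $CV(K)$ of this cusp is an invariant of the knot, and one would like to estimate it from a diagram.

For alternating knots in $S^3$ much is known. Menasco determined which of them are hyperbolic \cite{Men}, and Lackenby showed that the volume of the complement is comparable to the twist number \cite{Lac}. The corresponding statement for cusp volume was proved for 2-bridge knots by Futer, Kalfagianni, and Purcell \cite{FKP1}, and in general by Lackenby and Purcell \cite{LP1}. Howie and Purcell \cite{HP} extended the hyperbolicity criterion and the lower volume bound to weakly generalized alternating knots, whose diagrams lie on surfaces of higher genus. For these knots the twist number no longer bounds the volume from above \cite{KP}. Bavier showed that it nevertheless controls the cusp volume from both sides. The terms in his theorem are recalled in Section 2.

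\begin{thm}[Bavier {\cite[Theorem 1.1]{Bav}}]\label{thm:bavier}
Let $F$ be a closed surface with $\chi(F)\le 0$ in a closed irreducible 3-manifold $Y$, with $Y\setminus N(F)$ atoroidal. Let $\pi(K)\subset F$ be a weakly twist reduced, weakly generalized alternating diagram of a knot $K$, with $e(\pi(K),F)>2$ and $r(\pi(K),F)>4$. Then $Y\setminus K$ is hyperbolic, and
\[
\frac{5.8265514\times10^{-7}}{2\,(120-\chi(F))^6}\,\bigl(\tw_\pi(K)-\chi(F)\bigr)\le CV(K)\le\frac{(360\,\tw_\pi(K)-3\chi(F))^2}{\tw_\pi(K)}.
\]
\end{thm}

The purpose of this paper is to give a simpler proof. It establishes the following stronger statement.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:bavier}, $Y\setminus K$ is hyperbolic and
\[
7\times10^{-15}\,\tw_\pi(K)\le CV(K)\le 40\,\tw_\pi(K).
\]
\end{thm}

We will see in \eqref{eq:chi} that $0\le-\chi(F)<\tw_\pi(K)$. The lower bound in Theorem \ref{thm:bavier} is therefore less than $2\times10^{-19}\,\tw_\pi(K)$, and the upper bound is at least $360^2\,\tw_\pi(K)$. So Theorem \ref{thm:main} implies Theorem \ref{thm:bavier}.

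\subsection{Slope Lengths}
The slope estimates of \cite{Bav} also become independent of the genus.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:bavier}, the meridian has length less than $2\pi$ on the maximal cusp, and every other slope has length at least $2\times10^{-15}\,\tw_\pi(K)$.
\end{cor}

\begin{proof}
The first claim is \eqref{eq:mu} below. The second follows because the product of the lengths of two distinct slopes is at least the cusp area $2\,CV(K)$.
\end{proof}

\subsection{Relation to Earlier Proofs}
The outline of our lower bound is due to Lackenby and Purcell \cite{LP1}. When the two checkerboard surfaces are pleated, their cusps occupy a definite fraction of their area. This forces many short arcs, and each homotopy class of short arcs contributes to the cusp volume. The difficulty is that a long twist region contains many arcs that are homotopic in the knot complement. Lackenby and Purcell, and then Bavier, deal with this by passing to immersed \emph{twisted} checkerboard surfaces. Proving that these are essential, and analyzing their homotopic arcs, takes up the paper \cite{LP2} and Sections 4--7 of \cite{Bav}.

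We keep the ordinary checkerboard surfaces, and count only the arcs that do not begin by running along a twist region. At most six of these lie in one homotopy class (Theorem \ref{thm:six}). Two short computations with horoballs show that there are enough of them. For the upper bound, a mod 2 intersection argument allows us to use a spanning surface that need not be essential.

We quote two results from \cite{HP}, the hyperbolicity criterion and the chunk decomposition, and none from \cite{Bav,LP1,LP2}. Several ideas are borrowed. The meridian estimate is that of \cite{ACFGK,BK}, and the relation along an edge of the diagram that underlies it is also used in \cite{TT}. The surface in the upper bound is modeled on the state surfaces used to study crosscap numbers in \cite{AK,KL}. The study of checkerboard planes through nonpositive curvature goes back to Aitchison and Agol; see Sakai and Sakuma \cite{SS}. Lemma \ref{lem:squares} is a form of an argument of Lackenby \cite{Lac}, developed further in \cite{FKP2,HP} and used in \cite{LP2,Bav}.

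\subsection{Organization}
Section 2 contains the definitions and the statements of two topological results, Proposition \ref{prop:planes} and Theorem \ref{thm:six}. Assuming these, we prove Theorem \ref{thm:main} in Section 3. They are proved in Sections 4 and 5, respectively.

\section{Definitions}

Throughout, we assume the hypotheses of Theorem \ref{thm:bavier}. We write $M=Y\setminus K$ and $t=\tw_\pi(K)$, and let $c$ be the number of crossings.

\subsection{Weakly Generalized Alternating Diagrams}
As in \cite{HP,Bav}, the manifold $Y$ and the surface $F$ are orientable, and $F$ is connected.

\begin{defn}
The number $e(\pi(K),F)$ is the least number of times an essential curve in $F$ crosses the diagram. The number $r(\pi(K),F)$ is the same minimum over boundaries of compressing disks for $F$, and is infinite if there are none.

The diagram is \emph{weakly prime} if any disk in $F$ whose boundary crosses it exactly twice meets it in a single embedded arc. It is \emph{weakly generalized alternating} if it is alternating, weakly prime and checkerboard colorable, has a crossing, and satisfies $r(\pi(K),F)\ge4$.

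It is \emph{weakly twist reduced} if, whenever the boundary of a disk $D\subset F$ meets it in exactly two crossings, these are joined by a string of bigons lying either in $D$ or in a disk outside $D$. A \emph{twist region} is a maximal string of bigons placed end to end, or a crossing that meets no bigon. The \emph{twist number} $t$ is the number of twist regions.
\end{defn}

Color the regions of the diagram red and blue.

\begin{lem}\label{lem:diagram}
\begin{enumerate}
\item Every region is a disk, and the four regions at a crossing are distinct.
\item Two regions share at most one edge.
\item Every region has at least two edges that do not lie on a bigon of the other color.
\end{enumerate}
\end{lem}

\begin{proof}
A simple closed curve that misses the diagram bounds a disk. This disk does not contain the diagram, or else some essential curve would miss the diagram as well. So the regions are disks.

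Since $e(\pi(K),F)>2$, a simple closed curve that crosses the diagram twice bounds a disk, and by weak primeness this disk contains no crossing. This proves (2). If a region occupied opposite corners of a crossing, some simple closed curve would meet the diagram only there. One of its two push-offs would then bound a disk containing the crossing. This proves (1). If (3) fails, take the union of the region with the bigons along all but one of its edges. A regular neighborhood of this union is a disk that contains crossings, and its boundary crosses the diagram twice.
\end{proof}

By (3), no string of bigons closes up, no crossing meets bigons of both colors, and there is a region of each color that is not a bigon. There are $c+\chi(F)$ regions, of which $c-t$ are bigons. Hence
\begin{equation}\label{eq:chi}
0\le-\chi(F)<t\le c.
\end{equation}
By (1), the following theorem applies.

\begin{thm}[{\cite[Theorem 1.1]{HP}}]\label{thm:hyp}
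Let $\pi(K)$ be a weakly generalized alternating diagram on a surface $F$ of positive genus in a closed, orientable, irreducible 3-manifold $Y$. If $Y\setminus N(F)$ is atoroidal, all regions are disks, and $r(\pi(K),F)>4$, then $Y\setminus K$ is hyperbolic.
\end{thm}

Write $M=\bH^3/\Gamma$, and let $C$ be the maximal cusp, so that $\Area(\partial C)=2\,CV(K)$. A \emph{horoball} will always be a lift of $C$, and we use the same letter for a horoball and its center. Let $\mu$ be the length of the meridian on $\partial C$. As for any slope on a maximal cusp, $\mu\ge1$.

\subsection{Checkerboard Surfaces}\label{sec:checker}
Let $B$ and $R$ be the blue and red checkerboard surfaces, properly embedded in $M$, and let $S=B\sqcup R$ be their disjoint union. Then $\chi(S)=\chi(F)-c$. The two surfaces meet along the crossing arcs, which cut $S$ into ideal polygons called \emph{faces}, one for each region. A face has a \emph{side} for each crossing of its region, and a \emph{corner}, or ideal vertex, for each edge.

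Along an edge of the diagram, $B$ and $R$ trace two paths on $\partial N(K)$ with the same endpoints. Since the diagram is alternating, these paths differ by one meridian. If both are directed along $K$, the sign of this meridian is the same for every edge. This is the familiar reason why the boundary slopes of $B$ and $R$ differ by $2c$.

A \emph{plane} is a component of the preimage of $B$ or of $R$ in $\bH^3$. A horoball \emph{lies on} a plane if a cusp of the plane runs into it. The next proposition says that $B$ and $R$ are essential. This is known \cite{HP}, but it comes out of the setup in Section 4.

\begin{prop}\label{prop:planes}
Every plane is simply connected, and its distinct cusps run into distinct horoballs.
\end{prop}

An \emph{arc of $S$} is a $\Gamma$-orbit of triples $(\Sigma,P,Q)$, where $P\ne Q$ are horoballs on a plane $\Sigma$. Thus arcs are oriented, are taken up to homotopy in $S$, and need not be embedded. Two arcs are \emph{homotopic in $M$} if their pairs $(P,Q)$ lie in the same $\Gamma$-orbit.

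\subsection{Free and Trapped Arcs}
Consider a twist region with $n\ge2$ crossings. It is flanked by two faces, whose color is opposite to that of its bigons, and it contributes $n$ consecutive sides to each. In a lift of either face, these sides form a path $V_0,V_1,\dots,V_n$, which we call a \emph{chain}. Its \emph{inner vertices} are $V_1,\dots,V_{n-1}$, and the corners of the face at these vertices are \emph{inner corners}. By Lemma \ref{lem:diagram}(3), $V_0\ne V_n$. The \emph{chord} $V_0V_n$ and the chain bound an ideal $(n+1)$-gon in the face, the \emph{twist polygon}. Distinct twist polygons have disjoint interiors.

\begin{defn}\label{def:free}
An arc $(\Sigma,P,Q)$ is \emph{trapped} by a chain in $\Sigma$ if $P$ is an inner vertex, and some side of the chain that does not end at $P$ either ends at $Q$ or separates $P$ from $Q$ in $\Sigma$. An arc that is trapped by no chain is \emph{free}.
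\end{defn}

When pulled tight, a trapped arc starts in an inner corner, possibly along one of its sides, and does not cross the chord of the chain. This gives two sources of free arcs.
\begin{itemize}
\item[(F1)] Suppose that $W$ lies on the plane of a chain, strictly beyond its chord. The arc from an inner vertex $V_i$ to $W$ starts in the interior of the inner corner at $V_i$, so it determines both that corner and the chain. It crosses the chord, so it is free.
\item[(F2)] Regard a crossing arc as an arc of the surface that contains the bigons of its twist region, or of either surface if there are none. Parallel crossing arcs belong to the same twist region, so this arc is not parallel to a side of any chain, and it is free. For the same reason, different twist regions give different arcs.
\end{itemize}

\begin{thm}\label{thm:six}
Each homotopy class in $M$ contains at most three free arcs of $R$ and at most three free arcs of $B$.
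\end{thm}

\section{Bounds on the Cusp Volume}

In this section we prove Theorem \ref{thm:main}, assuming Proposition \ref{prop:planes} and Theorem \ref{thm:six}.

For horoballs $P$ and $Q$ at distance $d$, let $\lambda(P,Q)=e^{d/2}\ge1$ be their \emph{$\lambda$-length}, as in \cite{Pen}. We say \emph{seen from $W$} to indicate upper half-space coordinates in which the horoball $W$ consists of the points of height at least 1. Seen from $W$, any other horoball $P$ has Euclidean diameter $\lambda(W,P)^{-2}$, and
\begin{equation}\label{eq:lambda}
|P-Q|=\frac{\lambda(P,Q)}{\lambda(W,P)\,\lambda(W,Q)}.
\end{equation}
The same formulas hold for horodisks in $\bH^2$. The crossing arcs of one twist region are homotopic in $M$, up to orientation, so they have the same $\lambda$-length.

\subsection{Pleating}
Collapse each bigon face of $S$ to an arc, and extend the crossing arcs and chords to an ideal triangulation of $S$. By Proposition \ref{prop:planes}, each triangle can be straightened in $M$. This gives $S$ a complete hyperbolic metric of area $2\pi(c-\chi(F))$, together with a 1-Lipschitz map to $M$ that is isometric on each triangle. Each plane becomes a copy of $\bH^2$.

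For a horoball $P$ on a plane, choose upper half-plane coordinates in which the map, seen from $P$, preserves all large heights. The \emph{horodisk} of $P$ is the set of points of height at least 1. Being 1-Lipschitz, the map never decreases height, so it sends this horodisk into $P$. Hence the horodisks have disjoint interiors. Using a subscript $S$ for measurements made in a plane, we also have
\begin{equation}\label{eq:compare}
\lambda_S(P,Q)\ge\lambda(P,Q),\quad\text{with equality on edges of the triangulation.}
\end{equation}

The horodisks project to a cusp neighborhood in $S$, whose area equals the length of its boundary. The crossing arcs cut this boundary into intervals, one for each corner, and we call their lengths \emph{widths}. Suppose that a corner at $P$ has sides $PQ$ and $PQ'$. Summing over the triangles in the corner shows that its width is at least $|Q-Q'|$, seen from $P$ in $\bH^3$. By Section \ref{sec:checker}, it follows that
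\begin{equation}\label{eq:width}
\text{the two corners along any edge of the diagram have total width at least }\mu.
\end{equation}
The corners of a bigon have width zero, so inner corners have width at least $\mu$. Summing over the $2c$ edges and using \eqref{eq:chi} gives $2c\mu\le2\pi(c-\chi(F))<4\pi c$. Thus
\begin{equation}\label{eq:mu}
1\le\mu<2\pi.
\end{equation}

\subsection{The Upper Bound}

\begin{lem}\label{lem:upper}
Let $T\subset Y$ be any compact connected surface with boundary $K$. Then
\[\Area(\partial C)\le2\pi\mu\,(1-\chi(T)).\]
\end{lem}

\begin{proof}
As $M$ is hyperbolic, $T$ is not a disk. So a compact core of $T\setminus K$ has a triangulation with one vertex and $1-2\chi(T)$ triangles. Cover the remaining annulus by one more triangle, with a single ideal vertex. Straightening all the triangles is a proper homotopy in $M$, and it produces a singular surface $T'$ of area at most $2\pi(1-\chi(T))$. A meridian has odd intersection number with $T$, so $T'$ meets every meridian curve.

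Choose coordinates $(x,y,z)$ on the interior of $C$, with height $z>1$, in which the meridian is the translation $x\mapsto x+\mu$. Forgetting $x$ defines a 1-Lipschitz map onto a two-dimensional cusp of area $\Area(\partial C)/\mu$. Its fibers are meridian curves, so its restriction to the part of $T'$ inside $C$ is onto. Hence $\Area(\partial C)/\mu\le\Area(T')$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
The surface $B$ is built from the blue regions that are not bigons, of which there is at least one, by attaching bands. A twist region with $n$ crossings contributes $n$ bands if it has red bigons, and one band otherwise.

Enclose each twist region with red bigons in a ball. The ball meets $R$ in a single twisted band, and its equator consists of two arcs of $R$ and two arcs of $B$. Replace the part of $B$ in the ball, which has Euler characteristic $2-n$, by the union of this red band and the upper hemisphere, which has Euler characteristic $0$. We obtain a connected surface $T$ with boundary $K$, in which each twist region contributes $-1$ or $-2$ to the Euler characteristic. So $\chi(T)\ge1-2t$. Lemma \ref{lem:upper} and \eqref{eq:mu} now give $CV(K)\le2\pi\mu t<4\pi^2t<40t$.
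\end{proof}

\subsection{Two Estimates for Chains}
In this subsection, $V_0,\dots,V_n$ is a chain whose sides have $\lambda$-length $L$. The first estimate says that a chain with long sides traps no short arcs. It is a variant of the classical ping-pong estimate for two parabolics.

\begin{lem}\label{lem:long}
If $L\ge2$, then $\lambda_S(P,Q)\ge L$ for every arc $(\Sigma,P,Q)$ trapped by the chain.
\end{lem}

\begin{proof}
Let $P=V_i$. After reversing the chain if necessary, there is an $l>i$ such that either $Q=V_l$ or $Q$ lies strictly beyond the side $V_lV_{l+1}$. Put $\lambda_j=\lambda_S(V_j,Q)$, with $\lambda_l=0$ in the first case. Seen from an inner vertex $V_j\ne Q$, we have
\[
|V_{j-1}-V_{j+1}|_S\ge\mu\ge1\qquad\text{and}\qquad|V_{j\pm1}-Q|_S=\frac{\lambda_{j\pm1}}{L\lambda_j}.
\]
So $\lambda_{j-1}+\lambda_{j+1}\ge L\lambda_j\ge2\lambda_j$ for $i<j<l$, and the sequence $\lambda_i,\dots,\lambda_l$ is convex.

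If $Q=V_l$, then $\lambda_{l-1}=L$. Otherwise $V_{l+1}$ lies between $V_{l-1}$ and $Q$ as seen from $V_l$, so $\lambda_{l-1}\ge L\lambda_l$. In both cases $\lambda_{l-1}\ge\max(L,\lambda_l)$, and convexity gives $\lambda_i\ge\lambda_{l-1}\ge L$.
\end{proof}

The second estimate says that a horoball cannot be close to the chord unless it is close to a vertex of the chain. The bound does not depend on $n$.

\begin{lem}\label{lem:chord}
Let $W$ lie on the plane of the chain, strictly beyond the chord, and let $V_i$ be an inner vertex that minimizes $\lambda(V_i,W)$. Then, seen from $W$,
\[
|V_0-V_n|_S\le|V_0-V_n|\le7\delta,\qquad\text{where }\delta=\frac{\sqrt\mu\,L}{\lambda(V_i,W)}.
\]
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:lambda} and \eqref{eq:compare}, because the chord is an edge of the triangulation. Every side of the chain has an inner vertex as an endpoint, so $|V_{j-1}-V_j|\le\delta$ for all $j$ by \eqref{eq:lambda}. We may therefore assume that $n\ge8$.

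The inner corner at $V_j$ runs along the same edge of the diagram as a corner of a bigon. By Section \ref{sec:checker}, some meridian $m_j\in\Gamma$ fixes $V_j$ and takes $V_{j-1}$ to $V_{j+1}$. In particular, $\lambda(V_{j-1},V_{j+1})=\mu L^2$ by \eqref{eq:lambda}. The meridians $m_{j-1}$ and $m_{j+1}$ have the same sign, since their corners run in the same direction along the same strand of the twist region. Hence $m_jm_{j-1}m_j^{-1}=m_{j+1}$. So $\gamma=m_{j+1}m_j$ is independent of $j$, and $\gamma V_j=V_{j+2}$ for $0\le j\le n-2$. It follows that $\lambda(V_j,\gamma V_j)=\mu L^2$ for every $j$.

If $\gamma$ fixed $W$, then the arcs from $V_1,V_3,V_5,V_7$ to $W$ would be homotopic in $M$. By (F1) they are distinct and free, which contradicts Theorem \ref{thm:six}. So if we write $\gamma=(\gamma_{pq})\in\mathrm{SL}_2(\mathbb C)$, then $|\gamma_{21}|=\lambda(W,\gamma W)\ge1$. Let $\xi,\xi'\in\mathbb C$ be the fixed points of $\gamma$, which may coincide. Since $\lambda(\gamma V,W)=|\gamma_{21}V+\gamma_{22}|\,\lambda(V,W)$, formula \eqref{eq:lambda} gives
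\[
\lambda(V,\gamma V)=|\gamma_{21}|\,|V-\xi|\,|V-\xi'|\,\lambda(V,W)^2
\]
for each horoball $V\ne W$. (The case $\gamma V=W$ follows by continuity.) Thus every inner vertex satisfies $|V_j-\xi|\,|V_j-\xi'|\le\delta^2$, and so lies within $\delta$ of $\xi$ or of $\xi'$. A sequence with steps of length at most $\delta$ that stays in the union of two disks of radius $\delta$ has diameter at most $5\delta$. Adding the first and last steps gives $|V_0-V_n|\le7\delta$.
\end{proof}

\subsection{The Lower Bound}
Let $N$ be the number of free arcs $(\Sigma,P,Q)$ of $S$ with $\lambda(P,Q)\le553$.

\begin{prop}\label{prop:count}
We have $t\le98N$.
\end{prop}

\begin{proof}
Put $h=\mu/4\pi$, so that $2<1/h\le4\pi$. Call a twist region \emph{tight} if its crossing arcs have $\lambda$-length at most $1/h$, and let $s$ be the number of tight twist regions. By (F2), $s\le N$.

Let $c'$ be the number of crossings when each tight twist region is counted as a single crossing, so that $c'\ge t$. Let $Z\subset S$ be the union of the twist polygons of the tight twist regions. Every side of a chain lies between two twist polygons of the same twist region, so the frontier of $Z$ consists of chords. A twist region with $n\ge2$ crossings has two twist polygons, each of area $(n-1)\pi$. Hence, by \eqref{eq:chi},
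\begin{equation}\label{eq:area}
\Area(S\setminus Z)=2\pi(c'-\chi(F))<4\pi c'.
\end{equation}

A twist region with $n$ crossings meets at most $2(n-1)+4$ edges of the diagram. So at least $2c'-4s$ edges meet no tight twist region. Let $X$ be the union of the open horocyclic intervals in the corners along these edges. By \eqref{eq:width}, $X$ has length at least $(2c'-4s)\mu$.

Lift a point $x\in X$ to the boundary of the horodisk of a horoball $P$ on a plane $\Sigma$. Seen from $P$, let $\rho_x$ be the vertical ray $\{x\}\times[h,\infty)$. We divide $X$ into three parts and bound the length of each.

\smallskip
\emph{Case 1: $\rho_x$ meets the preimage of $Z$.} The top of the ray is outside this set, by the choice of $X$. Going down, the ray enters it through the chord of a chain $V_0,\dots,V_n$ with $L\le1/h$, and $P$ lies beyond this chord. The chord is a semicircle that passes over $x$ and reaches height $h$. By Lemma \ref{lem:chord}, some inner vertex $V_i$ satisfies
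\[
2h\le|V_0-V_n|_S\le\frac{7\sqrt\mu}{h\,\lambda(V_i,P)}.
\]
It follows that
\[
\lambda(V_i,P)\le56\pi^2\mu^{-3/2}<553\qquad\text{and}\qquad|V_0-V_n|_S\le28\pi\mu^{-1/2}<88.
\]
By (F1), the arc $(\Sigma,V_i,P)$ is one of those counted by $N$, and it determines the pair formed by the chain and $P$, up to the action of $\Gamma$. Each such pair accounts for length at most 88. So the points in this case have total length at most $88N$.

\smallskip
\emph{Case 2: $|x-Q|_S\le1$ for some $Q$ on $\Sigma$ with $\lambda_S(P,Q)\le1/h$.} If the arc $(\Sigma,P,Q)$ is free, it is counted by $N$, by \eqref{eq:compare}. These arcs account for length at most $2N$. If it is trapped, then Lemma \ref{lem:long} shows that it starts in an inner corner of a tight twist region. The inner corners of such a region make up two horocyclic intervals, one for each strand, and these are disjoint from $X$. So $x$ lies within 1 of one of at most $2s$ intervals, and outside it. Altogether, the points in this case have total length at most $2N+4s$.

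\smallskip
\emph{Case 3: neither of the above.} Measure signed distances to the horodisks. The points at least as close to $Q$ as to $P$ form a Euclidean half-disk about $Q$ of radius $1/\lambda_S(P,Q)\le1$. Since we are not in Case 2, $\rho_x$ misses all of these half-disks. So $P$ is the unique closest horodisk to each point of $\rho_x$. The rays in this case therefore project to disjoint embedded rays in $S\setminus Z$. The rays over a set of length $w$ sweep out area $w/h$. By \eqref{eq:area}, the points in this case have total length at most $4\pi c'h=c'\mu$.

\smallskip
Adding the three cases gives $(2c'-4s)\mu\le c'\mu+90N+4s$. Since $\mu\ge1$ and $s\le N$, we conclude that $t\le c'\le90N+8s\le98N$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
By Proposition \ref{prop:count} and Theorem \ref{thm:six}, there are at least $t/588$ orbits of ordered pairs of horoballs with $\lambda$-length at most 553. Seen from a fixed horoball, these give at least $t/588$ horoballs of diameter at least $553^{-2}$ that are inequivalent under its stabilizer. All horoballs have disjoint interiors, so any two of this size have centers at least $553^{-2}$ apart. The open disks of diameter $553^{-2}$ about the centers therefore embed disjointly in the cusp torus. Hence
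\[
CV(K)=\tfrac12\Area(\partial C)\ge\frac12\cdot\frac{t}{588}\cdot\frac{\pi}{4\cdot553^4}>7\times10^{-15}\,t.\qedhere
\]
\end{proof}

\section{Planes and Squares}

We use the chunk decomposition, in the form given by \cite[Proposition 3.1]{HP} and its proof. Cutting $M$ along $B\cup R$ produces $Y\setminus N(F)$ with finitely many boundary points removed. Each of the two copies of $F$ in its boundary carries a copy of the diagram, in which the regions are the faces, the edges are copies of crossing arcs, and the vertices are ideal. The corner of a face that runs along an edge $\epsilon$ of $\pi(K)$ appears on the upper copy of $F$ at the overcrossing end of $\epsilon$, and on the lower copy at the undercrossing end. So the two copies of a face are glued by a rotation through one step. We call the lifts of the pieces to $\bH^3$ \emph{chambers}.

\begin{proof}[Proof of Proposition \ref{prop:planes}]
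Form the square complex dual to the decomposition of $\bH^3$. It has a vertex for each chamber, an edge for each lifted face, and a square for each lifted crossing arc. (For diagrams on the sphere, this is the universal cover of the Dehn complex.) It is simply connected because $\bH^3$ is. Each component of a vertex link covers the dual graph of the diagram. That graph is bipartite, and has no multiple edges by Lemma \ref{lem:diagram}(2). So the links have no cycles of length less than four, and the complex is CAT(0) \cite[Chapter II.5]{BH}.

The hyperplanes of a CAT(0) square complex are convex trees \cite{Sag}, and so two of them cross at most once. Here the hyperplanes are the graphs dual to the decompositions of the planes into faces. Thus the planes are simply connected, and a red plane and a blue plane share at most one crossing arc.

The blue planes are disjoint and each separates $\bH^3$. So they are the edges of a tree $\cT$ whose vertices are the components of their complement. The dual tree of a red plane $\Sigma$ maps to $\cT$. We have just seen that this map is injective on edges, so it is an embedding. Call its image $\cT(\Sigma)$.

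The boundaries of $B$ and $R$ always cross with the same sign. So on a small horosphere about a horoball $P$, the planes cut out a grid in which every red line crosses every blue line. If a cusp of $\Sigma$ runs into $P$, the crossing arcs ending at that cusp form a line in $\cT(\Sigma)$, and its edges are exactly the blue planes on which $P$ lies. This line depends only on $P$, and we call it $\cT(P)$. Distinct cusps of $\Sigma$ give distinct lines, because strings of bigons are finite. So they run into distinct horoballs. The same argument applies with the colors exchanged.
\end{proof}

We keep the notation $\cT(\Sigma)$ and $\cT(P)$, and note two consequences. First, since the dual tree of a plane embeds, a plane has at most one face in any chamber. Second, the chambers are obtained from $\bH^3$ by cutting along blue planes and then along red faces, all of which are simply connected. By van Kampen's theorem, the chambers are simply connected.

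A \emph{square} in a chamber is a cycle of four distinct faces, each sharing an edge with the next. It \emph{cuts a corner} of one of these faces if its two edges on that face are adjacent. A square projects to a closed path of length four, without backtracking, in the dual graph of the diagram. As that graph has no multiple edges, we get a simple closed curve in $F$ through four distinct regions. The curve is null-homotopic in $Y\setminus N(F)$, because the chamber is simply connected. By Dehn's lemma and the hypothesis $r(\pi(K),F)>4$, it bounds a disk in $F$.

\begin{lem}\label{lem:squares}
Suppose that two squares lie in the chambers on opposite sides of a blue face $b$, and pass through the same two sides of $b$. Let $a$ and $a'$ be their other blue faces. If the first square cuts a corner of $a$, then it also cuts a corner of $b$.
\end{lem}

\begin{proof}
Draw both squares on $F$. For a suitable cyclic numbering of the edges of the region $b$, the first curve crosses edges $i$ and $j$, and the second crosses edges $i+1$ and $j+1$. Suppose that $i$ and $j$ are not adjacent. Then these four edges are distinct and interleaved, so the curves cross an odd number of times in $b$. By Lemma \ref{lem:diagram}(2), their four red regions are distinct.

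The curves bound disks, so they cross an even number of times in all. Hence $a$ and $a'$ are the same region, and the curves meet its boundary in interleaved pairs of edges. These four edges are distinct, since they lead to distinct red regions. This is impossible, because the two edges used by the first curve are adjacent.
\end{proof}

\section{Completing the Proof of Theorem \ref{thm:six}}

\begin{proof}[Proof of Theorem \ref{thm:six}]
By symmetry it suffices to treat $R$. Fix horoballs $P\ne Q$. We must show that $(\Sigma,P,Q)$ is free for at most three red planes $\Sigma$.

The red planes at $P$ are ordered by their lines in the grid about $P$, and each separates the earlier ones from the later ones. So if $Q$ lies on two of them, it lies on all those in between. It is therefore enough to take consecutive red planes $\Sigma_1,\dots,\Sigma_m$ at $P$, with $m\ge4$ and with $Q$ on each of them, and to show that the arc is free in at most one of $\Sigma_2,\dots,\Sigma_{m-1}$.

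Each tree $\cT(\Sigma_k)$ contains the distinct lines $\cT(P)$ and $\cT(Q)$, and hence the smallest subtree containing both. That subtree has no leaves. So it contains a path of three edges $\alpha,\beta,\alpha'$ such that $\alpha$ is in $\cT(P)$ and $\beta$ is not. Let $f_k$ be the face of $\Sigma_k$ with sides on the blue planes $\alpha$ and $\beta$, and let $f_k'$ be the face with sides on $\beta$ and $\alpha'$. Then $f_k$ has a corner at $P$, and
\begin{equation}\label{eq:side}
\beta\cap\Sigma_k\text{ does not end at }P\text{, and either ends at }Q\text{ or separates }P\text{ from }Q.
\end{equation}
Let $\epsilon_k$ be the edge of the diagram along which that corner runs, and let $z_k$ be the crossing whose crossing arc lifts to $\beta\cap\Sigma_k$.

The corners of $f_k$ and $f_{k+1}$ at $P$ are opposite sides of one cell of the grid. So these faces are opposite each other at an ideal vertex of a chamber $D_k$. Let $x_k$ be the crossing at which this ideal vertex appears. The knot runs along $\epsilon_k$, through $x_k$, and on along $\epsilon_{k+1}$. For $1<k<m$, the chambers $D_{k-1}$ and $D_k$ lie on opposite sides of $f_k$, so $x_{k-1}$ and $x_k$ are the two ends of $\epsilon_k$.

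\smallskip
\emph{Step 1: for $k<m$, a string of blue bigons joins $x_k$ to a crossing $y_k\in\{z_k,z_{k+1}\}$.}
Let $a$ and $b$ be the unique faces of $\alpha$ and $\beta$ in $D_k$. Then $f_k,a,f_{k+1},b$ form a square, which cuts the corner of $a$ at $x_k$. In the chamber on the other side of $b$, the faces $f_k',b,f'_{k+1}$ and a face of $\alpha'$ form a second square. By Lemma \ref{lem:squares}, the first square cuts a corner of $b$. Let $y_k$ be the crossing at which this corner appears in $D_k$. The corner runs along an edge from $z_k$ to $z_{k+1}$, so $y_k$ is one of these two crossings. Also $y_k\ne x_k$, since $\beta\cap\Sigma_k$ does not end at $P$.

Slide the curve of the square so that it meets the diagram only at $x_k$ and $y_k$, and otherwise lies in red regions. It bounds a disk, and the diagram is weakly twist reduced, so a string of blue bigons joins $x_k$ to $y_k$.

\smallskip
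\emph{Step 2: for $1<k<m$, the edge $\epsilon_k$ lies on a blue bigon.}
Number the crossings around the region of $f_k$ as $1,\dots,p$, with $x_k=1$ and $x_{k-1}=p$. Then $z_k=j$ for some $1<j<p$. Each corner of $f_k$ appears in $D_k$ at the forward end of its edge, and in $D_{k-1}$ at the backward end. The crossings $y_k$ and $y_{k-1}$ mark ends of the side $\beta\cap\Sigma_k$ in these two chambers. So $y_k\in\{j,j+1\}$ and $y_{k-1}\in\{j-1,j\}$.

A string of blue bigons that starts at a crossing of a red region follows the boundary of that region. Suppose that $\epsilon_k$ is not on a blue bigon. Then the strings given by Step 1 cover all edges from $1$ to $j$ and all edges from $j$ to $p$. These are all the edges of the region except $\epsilon_k$, which contradicts Lemma \ref{lem:diagram}(3).

\smallskip
\emph{Step 3: conclusion.}
By Step 2, $x_1,\dots,x_{m-1}$ are successive crossings of one twist region $\tau$ with blue bigons. So $\tau$ has $n\ge m-1$ crossings. By Step 1, for each $k<m$ at least one of $z_k$ and $z_{k+1}$ belongs to $\tau$.

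The arcs $\beta\cap\Sigma_1,\dots,\beta\cap\Sigma_m$ are the successive edges of a path in the dual tree of the blue plane $\beta$. Suppose that $z_k\notin\tau$ for some $k<m$. Then this path enters $\tau$ at an end crossing $z_{k+1}$, and it has no choice but to continue through the bigons of $\tau$. Since $k+n\ge m$, all of $z_{k+1},\dots,z_m$ belong to $\tau$. Hence $z_k\in\tau$ for all but at most one $k$.

Finally, let $1<k<m$ and $z_k\in\tau$. Then $P$ is an inner vertex of the chain of $\tau$ in $f_k$, and $\beta\cap\Sigma_k$ is a side of this chain. By \eqref{eq:side}, the arc $(\Sigma_k,P,Q)$ is trapped. This proves Theorem \ref{thm:six}, and with it Theorems \ref{thm:main} and \ref{thm:bavier}.
\end{proof}

\end{document}
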